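\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Af}{\mathbb{A}_{\mathrm{fin}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\HM}{H_{\mathcal{M}}}
\newcommand{\Eis}{\mathrm{Eis}}
\newcommand{\BF}{\mathrm{BF}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\sD}{\mathscr{D}}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
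\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Integral elements for Rankin-Selberg products]
{Integral elements for Rankin-Selberg products of modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ and $g$ be arbitrary newforms of weight at least $2$. We prove the weak
Beilinson conjecture for $L(f\otimes g,s)$, with integral elements, at every
non-critical integer where the Deligne cohomology has rank one. We also determine
which generalized Beilinson-Flach elements are integral.
\end{abstract}
\maketitle

\section*{Introduction}

Beilinson \cite[\S 6]{Be1} expressed the value at $s=2$ of the Rankin-Selberg
$L$-function of two newforms of weight $2$ as a regulator on a product of modular
curves. His formula was extended to higher weights by Scholl (unpublished), by Kings,
Loeffler and Zerbes \cite{KLZ}, and by Brunault and Chida \cite{BC}. The last two
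authors constructed elements $\BF^{k,\ell,j}(\beta)$ in the motivic cohomology of a
product of compactified Kuga-Sato varieties. They deduced the weak version of
Beilinson's conjecture for $L(f\otimes g,k+\ell+2-j)$ under two assumptions: the
character $\chi_f\chi_g$ is non-trivial, and a certain product $R_{f,g,N}(j+1)$ of
factors at the bad primes is non-zero. The first assumption excludes every pair of
forms with trivial character, and the second one can fail \cite[Remark 9.3]{BC}.
Moreover, Beilinson's conjecture concerns \emph{integral} elements, and integrality
is left in \cite{BC} as an open problem.

The purpose of this article is to remove both assumptions and to settle the question
of integrality. We write $f^*$ for the newform whose coefficients are the complex
conjugates of those of $f$.

\begin{thm}\label{thmA}
Let $f\in S_{k+2}(\Gamma_1(N_f),\chi_f)$ and $g\in S_{\ell+2}(\Gamma_1(N_g),\chi_g)$
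be any newforms with $k,\ell\geq 0$, and let $0\leq j\leq\min\{k,\ell\}$. Then the
weak version of Beilinson's conjecture holds for $L(f\otimes g,k+\ell+2-j)$, with an
element of the integral subspace of motivic cohomology. In the one case where the
$L$-function has a pole, namely $g=f^*$ and $j=k$, this element is replaced by an
algebraic cycle, as the conjecture prescribes.
\end{thm}

The precise statement is Theorem \ref{main}. It rests on the following result, in
which no projection to a Hecke eigenspace and no auxiliary Hecke operator is needed.

\begin{thm}\label{thmB}
Let $N$ be a product of two coprime integers $\geq 6$, and let $\BF^{k,\ell,j}(\beta)$
be a generalized Beilinson-Flach element of level $N$, normalized at the cusps as in
Section \ref{sec BF}.
\begin{enumerate}
\item If $k+\ell>2j$, then $\BF^{k,\ell,j}(\beta)$ is integral.
\item If $k=\ell=j$, then $\BF^{k,\ell,j}(\beta)$ is integral if and only if the
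modular unit $\Eis^0(\beta)$ is a unit on the model of $Y(N)$ over $\Z$.
\end{enumerate}
\end{thm}

The closest earlier result is due to Scholl \cite[Theorem 2.3.4]{S2}, \cite{S3}. In
weight $2$, he proved that the $(f,g)$-components of Beilinson's elements are integral
when $g$ is not a twist of $f$. We borrow from him the use of modular units which are
invertible over $\Z$, and of semistable models. Integrality in higher weight is
mentioned in a remark in \cite[\S 7]{KLZ}. To remove the two assumptions, we let the
local data in the Rankin-Selberg integral vary. This idea goes back to Beilinson's
adelic treatment of weight $2$, and appears in the work of Kings \cite{Ki} and of
Harris and Scholl \cite{HS}. Primitive Beilinson-Flach classes in Iwasawa cohomology
are studied by Groutides \cite{Gr}.

Theorem \ref{thmA} is the whole existence part of Beilinson's conjecture in the range
where the regulator has rank one. We do not prove that the regulator map is injective,
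and we do not treat the integers $s\geq k+\ell+3$, where the regulator has rank two.

The article is organized as follows. Section \ref{sec integral} concerns integral
elements, and Section \ref{sec motives} states the conjecture for Rankin-Selberg
products. We extend the Eisenstein symbols over $\Z$ in Section \ref{sec Eis} and
recall the Beilinson-Flach elements in Section \ref{sec BF}. The zeta integrals are
studied in Section \ref{sec RS} and related to regulators in Section \ref{sec reg}. In
Section \ref{sec model} we build a regular model, on which we prove Theorem \ref{thmB}
in Section \ref{sec res}. Theorem \ref{thmA} is deduced in Section \ref{sec appl}.
References to \cite{BC} follow the numbering of the arXiv version.

\section{Integral elements}\label{sec integral}

Let $T$ be a smooth projective variety over a number field with ring of integers $\oo$.
Scholl \cite[\S 1]{S2} defined a subspace $\HM^i(T,\Q(n))_\Z$ of $\HM^i(T,\Q(n))$,
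whose elements are called \emph{integral}. It has the following properties (see also
\cite[\S\S 1--2]{S3}).
\begin{itemize}
\item Algebraic correspondences preserve integrality.
\item An element is integral if and only if it becomes integral over a finite extension
of the base field.
\item If $T$ has a regular, proper and flat model $\mathscr{T}$ over $\oo$, the integral
elements are those which come from $\HM^i(\mathscr{T},\Q(n))$.
\end{itemize}

For a quasi-projective scheme $T$ over a field or over $\oo$, we denote by $H_i(T,b)$
its Borel-Moore motivic homology with rational coefficients (\cite{So}, \cite{CD}). It
depends only on $T_{\mathrm{red}}$, is covariant for proper maps and has localization
sequences. If $T$ is regular and flat of relative dimension $d$, then
$H_i(T,b)=\HM^{2d-i}(T,\Q(d-b))$, and the homology of a closed subscheme of $T$ is
cohomology with supports. For a scheme $\mathscr{T}$ over $\oo$ with generic fibre $T$,
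there is a long exact sequence
\begin{equation}\label{loc}
\cdots\to H_i(\mathscr{T},b)\to H_i(T,b)\xrightarrow{(\partial_\pp)}
\bigoplus_{\pp}H_{i+1}(\mathscr{T}_\pp,b+1)\to\cdots,
\end{equation}
in which $\mathscr{T}_\pp$ is viewed as a scheme over the residue field of $\pp$. So on
a regular projective flat model, an element is integral exactly when all its residues
$\partial_\pp$ vanish.

\section{Modular forms and Beilinson's conjecture}\label{sec motives}

By symmetry we assume throughout that $0\leq j\leq k\leq\ell$. We put
$$
n=k+\ell+2-j,\qquad m=k+\ell-2j.
$$
Thus $m=0$ if and only if $j=k=\ell$. We call $(f,g,j)$ \emph{exceptional} if $m=0$
and $g=f^*$.

\subsection{Kuga-Sato varieties}
For $N\geq 3$, let $Y=Y(N)\subset X=X(N)$ be the modular curves of full level $N$. They
are geometrically connected over $\Q_N=\Q(\zeta_N)$, and complex points are always
taken over $\Q$. Let $E\to Y$ be the universal elliptic curve, $E^k$ its $k$-th fibre
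power, and $V_k\to X$ Deligne's smooth compactification of $E^k$. The group
$$
G_k=((\Z/N\Z)^2\rtimes\mu_2)^k\rtimes\mathfrak{S}_k
$$
acts on $V_k$. Let $\varepsilon_k$ be the character of $G_k$ which is trivial on
translations and equals $-1$ on each inversion of one coordinate and on each
transposition. We denote the corresponding idempotent by $e_k$, and put
$e=(e_k,e_\ell)$.

\subsection{Adelic notation}
Identify $\R^2$ with $\C$ by $(a,b)\mapsto ai+b$. An element $(h_\infty,h)$ of
$\GL_2(\R)\times\GL_2(\Af)$ defines the lattice
$$
\Lambda=\{vh_\infty : v\in\Q^2,\ vh\in\hat\Z^2\}\subset\C,
$$
and $vh_\infty\mapsto vh$ identifies the torsion of $\C/\Lambda$ with $(\Q/\Z)^2$. In
this way a cusp form $F$ of weight $k+2$ on $Y(N)$ becomes a function on
$\GL_2(\Q)\backslash\GL_2(\A)$, homogeneous of degree $-k-2$ under $\C^\times$. For
$\tau=x+iy$ in the upper half-plane $\mathcal{H}$, we write its value at
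$\bigl(\left(\begin{smallmatrix}y&x\\0&1\end{smallmatrix}\right),h\bigr)$ as
$$
F(\tau,h)=\sum_{\nu\in\Q_{>0}}W_F(d(\nu)h)\,e^{2\pi i\nu\tau},\qquad
d(\nu)=\begin{pmatrix}\nu&0\\0&1\end{pmatrix}.
$$
The function $W_F$ is the Whittaker function of $F$. If $h\in\GL_2(\hat\Z)$, then
$\Lambda=\Z\tau+\Z$. We have
$Y(N)(\C)=\SL_2(\Z)\backslash(\mathcal{H}\times\GL_2(\Z/N\Z))$, and
$$
\omega_F=(2\pi i)^{k+1}F(\tau,h)\,d\tau\wedge dz_1\wedge\cdots\wedge dz_k
$$
is a holomorphic form on $V_k(\C)$.

We view the newform $f$ as the form with $f(\tau,1)=f(\tau)$ which is invariant under
the matrices of $\GL_2(\hat\Z)$ with bottom row $(0,1)$ modulo $N_f$. Its right
translates $\gamma f$, for $\gamma\in\GL_2(\Af)$, span an irreducible representation
$\bigotimes'_p\Pi_p(f)$. Each $\Pi_p(f)\otimes|\det|^{(k+2)/2}$ is unitary, and we
realize $\Pi_p(f)$ in its Whittaker model. Then $W_f=\prod_pW_{f,p}$, where $W_{f,p}$
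is the new vector with $W_{f,p}(1)=1$.

Let $\sigma\in\mathrm{Aut}(\C)$ act on $p$-power roots of unity through
$u_\sigma\in\Z_p^\times$. Then
\begin{equation}\label{galois}
\sigma(W_{f,p}(h))=W_{f^\sigma,p}(d(u_\sigma)h).
\end{equation}
Indeed, $h\mapsto\sigma(W_{f,p}(d(u_\sigma)^{-1}h))$ is a Whittaker function for the
same additive character. It is a new vector of $\Pi_p(f^\sigma)$ and takes the value
$1$ at the identity.

\subsection{The conjecture}
Let $K$ be the field generated by the coefficients of $f$ and $g$. Fix $N_0\geq 3$
divisible by $N_f$ and $N_g$, and let $P$ be the variety $V_k\times_\Q V_\ell$ of level
$N_0$. The Grothendieck motive $M=M(f)\otimes M(g)$ is a direct factor of
$h^{k+\ell+2}(P)\otimes K$ \cite{S1}. We regard $L$-values as elements of
$K\otimes\C=\prod_{\sigma}\C$ by conjugating $f$ and $g$, and we do the same for the
form $\Omega=\omega_{f^*}\otimes\overline{\omega_g}$.

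The group $H^{k+\ell+3}_{\mathcal{D}}(M(n))$ is free of rank one over $K\otimes\R$. It
is the cokernel of
$\mathrm{Fil}^nH_{\mathrm{dR}}(M)\otimes\R\to H_B(M(n-1))^+\otimes\R$, and this gives
it a $K$-structure. Let $t$ be a generator of this structure. We normalize Poincar\'e
duality in dimension $d$ by the factor $(2\pi i)^{-d}$. The next lemma holds for all
$f$ and $g$.

\begin{lem}[{\cite[Lemmas 2.1 and 2.2]{BC}}]\label{period}
Pairing with $\Omega$ defines a $K\otimes\R$-linear map
$H^{k+\ell+3}_{\mathcal{D}}(M(n))\to K\otimes\C$, and
$\langle t,\Omega\rangle\in(2\pi i)^mK^\times$.
\end{lem}

Let $r_{\mathcal{D}}$ be Beilinson's regulator, and $r_M$ its composite with the
projection to $H^{k+\ell+3}_{\mathcal{D}}(M(n))$. When $m=0$, the cycle class map
extends $r_M$ to the space $N^{k+1}(P)$ of $\Q$-cycles of codimension $k+1$ modulo
homological equivalence. Write $L^*$ for the leading Taylor coefficient. The following
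is \cite[Conjecture 1.4]{BC} for $M$, with integrality added.

\begin{conj}\label{conj}
There is an element $\alpha$ of $\HM^{k+\ell+3}(P,\Q(n))_\Z$, or of
$\HM^{k+\ell+3}(P,\Q(n))_\Z\oplus N^{k+1}(P)$ if $m=0$, such that
$$
r_M(\alpha)\in K^\times\cdot L^*(f^*\otimes g^*,j+1)\cdot t .
$$
\end{conj}

As in \cite[\S 9]{BC}, the functional equation turns this into the statement at $s=n$.
It also gives the order of vanishing. The gamma factor is
$\Gamma_\C(s)\Gamma_\C(s-k-1)$. At $s=n$ the function $L(f\otimes g,s)$ is finite and
non-zero, apart from a simple pole in the exceptional case (\cite{J}, \cite{Sh}).
Hence $L(f^*\otimes g^*,s)$ has a simple zero at $s=j+1$, except in the exceptional
case, where it is finite and non-zero.

\section{Eisenstein symbols over the integers}\label{sec Eis}

From now on, $N$ is a product of two coprime integers $\geq 6$. Every positive integer
divides such an $N$. Let $\sY$ be the moduli scheme of elliptic curves with a Drinfeld
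basis of the $N$-torsion, and $\sE\to\sY$ the universal curve. The scheme $\sY$ is
regular and flat over $\Z[\zeta_N]$, and it is smooth outside the supersingular points
of characteristic dividing $N$ \cite[Chapters 5 and 13]{KM}.

Let $\beta\in\Q[(\Z/N\Z)^2]$ have degree zero. We view it as a divisor on $E$, and
consider the Eisenstein symbol $\Eis^m(\beta)\in\HM^{m+1}(E^m,\Q(m+1))$.

\emph{When $m=0$ we always assume $\beta(0)=0$.} Then $\Eis^0(\beta)$ is, up to a fixed
rational factor, the product of Siegel units
$\prod_xg_x^{\beta(x)}\in\mathcal{O}(Y)^\times\otimes\Q$. By \cite[Chapter 2, Theorem
2.2]{KL},
\begin{equation}\label{siegel}
g_x\in\mathcal{O}(\sY)^\times\otimes\Q\quad\text{if the order of $x$ has two distinct
prime factors.}
\end{equation}

For $m\geq 1$ we recall the construction, following \cite[\S 3]{BC}. Identify $\sE^m$
with the kernel of the sum map $\sE^{m+1}\to\sE$, with projections $q_0,\dots,q_m$. Put
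$$
\sD_m=\bigcup_iq_i^{-1}(\sE[N]),\qquad\sU_m=\sE^m\setminus\sD_m,
$$
and let $U_m$ be the generic fibre of $\sU_m$. The group
$\tilde G_m=(\Z/N\Z)^{2m}\rtimes\mathfrak{S}_{m+1}$ acts on these schemes. Let
$\tilde e_m$ be the idempotent of its sign character. For $a\geq 1$, let $T_a$ be the
push-forward by multiplication by $a$. On $\sU_m$ this means restriction to
$[a]^{-1}\sU_m$ followed by push-forward.

Choose $g_0,\dots,g_m\in\mathcal{O}(E\setminus E[N])^\times\otimes\Q$ with
$\dv g_0=\beta$ and $\dv g_i=N^2[0]-E[N]$ for $i\geq 1$, and put
$\mathbf{g}=q_0^*g_0\cup\cdots\cup q_m^*g_m$. Then $\Eis^m(\beta)$ is the unique element
of $\tilde e_m\HM^{m+1}(E^m,\Q(m+1))$ whose restriction to $U_m$ is congruent to
$\tilde e_m\mathbf{g}$ modulo the images of the operators $T_a-a^m$
\cite[Theorem 3.1]{BC}. It does not depend on the choice of the $g_i$.

We now run the d\'evissage of \cite{Be2} and \cite{SS} in all characteristics. Fix
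$a=N+1$. Then $T=T_a$ commutes with $\tilde G_m$ and with the localization sequences
below. Put $Q_m(T)=\prod_{d=0}^{m-1}(T-a^d)$.

\begin{lem}\label{devissage}
Every element of $\tilde e_mH_*(\sD_m,*)$ is killed by a power of $Q_m(T)$.
\end{lem}

\begin{proof}
The property is stable under subquotients, extensions and direct sums. By \eqref{loc}
and localization, it suffices to prove it after base change to each stratum $S$ of a
stratification of the fibres of $\sY$. We may therefore assume that $S$ is smooth over
a field, and that any two of the $N^2$ torsion sections are equal or disjoint over $S$.
Their union is $\sE[N]_{S,\mathrm{red}}$.

On $\tilde e_dH_*(\sE^d_S,*)$ we have $T=a^d$. Indeed, by \cite{DM} and \cite{Ku} the
relative motive of $\sE^d_S$ is the exterior algebra on $H\otimes\mathrm{St}$, where $H$
has rank two and $\mathrm{St}$ is the standard representation of $\mathfrak{S}_{d+1}$.
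The sign character occurs in $\bigwedge^u\mathrm{St}\otimes\bigwedge^v\mathrm{St}$ only
when $u+v=d$, and $T$ acts in degree $d$ by $a^d$.

We argue by induction on $m$. By the induction hypothesis and the last paragraph, a
power of $Q_{d+1}(T)$ kills $\tilde e_dH_*(\sU_{d,S},*)$ for $1\leq d<m$. Stratify
$\sD_{m,S}$ by the number $u$ of coordinates lying in $\sE[N]$. The associated
filtration by closed subsets is stable under $[a]$ and $\tilde G_m$. For $1\leq u<m$,
the stratum is a disjoint union of copies of $\sU_{m-u,S}$. They are permuted
transitively by $\tilde G_m$, and the stabilizer of one of them contains
$\tilde G_{m-u}$. So the $\tilde e_m$-part of the homology of the stratum embeds
$T$-equivariantly in $\tilde e_{m-u}H_*(\sU_{m-u,S},*)$. The only other stratum is a
union of torsion sections, on which $T=1$. The lemma follows.
\end{proof}

\begin{prop}\label{Eis integral}
If $m\geq 1$, then $\Eis^m(\beta)$ extends to $\HM^{m+1}(\sE^m,\Q(m+1))$.
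\end{prop}

\begin{proof}
The divisor of $g_i$ on $\sE$ has the form $A+B$, where $A$ is a combination of
$N$-torsion sections and $B$ is the inverse image of a divisor on $\sY$. The norm
$Tg_i$ has divisor $A+a^2B$. Replacing $g_i$ by $(g_i^{a^2}/Tg_i)^{1/(a^2-1)}$, we may
assume that $B=0$. Then $\mathbf{g}$ is defined on $\sU_m$.

By Lemma \ref{devissage}, for $r$ large enough the element
$$
Q_m(a^m)^{-r}\,Q_m(T)^r\,\tilde e_m\mathbf{g}
$$
has zero residue along $\sD_m$. It thus extends to an element of
$\tilde e_m\HM^{m+1}(\sE^m,\Q(m+1))$. It is congruent to $\tilde e_m\mathbf{g}$ modulo
the image of $T-a^m$, so the generic fibre of this extension is $\Eis^m(\beta)$.
\end{proof}

\section{The Beilinson-Flach elements}\label{sec BF}

Put $V=V_k\times_{\Q_N}V_\ell$. This is an open and closed subscheme of
$V_k\times_\Q V_\ell$, and we extend classes on $V$ by zero. Let $V^\flat\subset V$ be
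the complement of the fibres over pairs of cusps. Write a point of $E^{m+j}$ as
$(u,w,v)\in E^{k-j}\times_YE^j\times_YE^{\ell-j}$, and define
\begin{align*}
\pr&:E^{m+j}\to E^m,&(u,w,v)&\mapsto(u,v),\\
\iota&:E^{m+j}\to V^\flat,&(u,w,v)&\mapsto((u,w),(w,v)).
\end{align*}
The map $\iota$ is a closed immersion.

Suppose first that $\ell>0$. The element $\BF(\beta)=\BF^{k,\ell,j}(\beta)$ of
\cite[\S\S 7--8]{BC} is the unique element of $e\HM^{k+\ell+3}(V,\Q(n))$ such that
\begin{equation}\label{defBF}
\BF(\beta)|_{V^\flat}=e\,\iota_*\pr^*\Eis^m(\beta)-\sum_c\eta_c\times\Eis^\ell(\beta_c).
\end{equation}
The sum runs over the cusps and is present only if $j=0$. In that case $\eta_c$ is a
generator of the line $e_kH_k(V_{k,c},0)$, viewed as a class on $V_k$ supported on the
fibre $V_{k,c}$. The product is then supported on the closed subset
$V_{k,c}\times E^\ell$ of $V^\flat$. The divisors $\beta_c$ are chosen so that the
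right-hand side has no residue along $V\setminus V^\flat$. This is possible because
Eisenstein symbols of positive weight have arbitrary residues at the cusps (\cite{Be2},
\cite{SS}). We always take a correction term of this form.

In \cite{BC}, formula \eqref{defBF} is written on the smaller open set obtained from
the identity components of the N\'eron models. The two formulations agree, by
\cite[Lemma 8.2]{BC} and its proof, applied to the cover of $V^\flat$ by
$V_k\times E^\ell$ and $E^k\times V_\ell$.

If $\ell=0$, then $V=X\times_{\Q_N}X$ and we use Beilinson's original element. Write
$u=\Eis^0(\beta)$ and $\dv u=\sum_cn_c[c]$. By the Manin-Drinfeld theorem, there is a
unique $u_c\in\mathcal{O}(Y)^\times\otimes\Q$ with divisor $[c]-[\infty]$ whose
$q$-expansion at $\infty$ has leading coefficient $1$. With $\Delta$ the diagonal, we
put
\begin{equation}\label{defBF2}
\BF(\beta)=(\Delta,u)-(X\times\infty,u)-\sum_cn_c\,(c\times X,u_c)\in\HM^3(V,\Q(2)).
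\end{equation}

\section{Rankin-Selberg integrals}\label{sec RS}

Let $F$ and $G$ be cusp forms of weights $k+2$ and $\ell+2$, and let $\Phi$ be a
Schwartz function on $\Af^2$. Let $U\subset\GL_2$ be the upper unipotent subgroup. For
$\mathrm{Re}(s)$ large, put
$$
Z(F,G,\Phi;s)=\int_{U(\Af)\backslash\GL_2(\Af)}
W_F(h)\overline{W_G(h)}\,\Phi((0,1)h)\,|\det h|^{s+1}\,dh,
$$
where $\GL_2(\hat\Z)$ and $U(\hat\Z)$ have volume $1$. Since $W_F(ch)=c^{k+2}W_F(h)$ for
$c\in\Q_{>0}$, the Iwasawa decomposition gives
\begin{equation}\label{iwasawa}
Z(F,G,\Phi;s)=\int_{\GL_2(\hat\Z)}\sum_{c,\nu\in\Q_{>0}}
\frac{\Phi((0,c)h)}{c^{2s-k-\ell-2}}\cdot
\frac{W_F(d(\nu)h)\overline{W_G(d(\nu)h)}}{\nu^s}\,dh.
\end{equation}

Define $Z_p(W,W',\Phi_p;s)$ by the same integral over $\Q_p$, for $W\in\Pi_p(f^*)$ and
$W'\in\Pi_p(g)$. We use the local theory of Jacquet (\cite[\S\S 14--15]{J},
\cite[Theorem 2.7]{JPSS}). The quotients
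$$
R_p(W,W',\Phi_p;s)=Z_p(W,W',\Phi_p;s)/L_p(f^*\otimes g^*,s)
$$
belong to $\C[p^s,p^{-s}]$ and span this ring over $\C$. If $p\nmid N_fN_g$, then
$R_p=1$ for the new vectors and the characteristic function of $\Z_p^2$. Jacquet's
factor $L_p$ is the Euler factor of the motive, as recalled in \cite[\S 5]{BC}.

\begin{lem}\label{rational}
Let $\gamma_1,\gamma_2\in\GL_2(\Af)$ and let $\Phi$ take values in $\Q$. There is a
finite sum $R(s)=R(\gamma_1,\gamma_2,\Phi;s)=\sum_{\nu\in\Q_{>0}}r_\nu\nu^{-s}$ with
$r_\nu\in K$ such that, for every $\sigma\in\mathrm{Aut}(\C)$,
$$
Z(\gamma_1f^{*\sigma},\gamma_2g^\sigma,\Phi;s)=
\Bigl(\sum_\nu\sigma(r_\nu)\nu^{-s}\Bigr)L(f^{*\sigma}\otimes g^{*\sigma},s).
$$
\end{lem}

\begin{proof}
By linearity we may assume that $\Phi$ is a product of $\Q$-valued local functions.
Then $Z=\prod_pZ_p$, and $R=\prod_pR_p$ is a finite sum of the stated form with complex
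coefficients. The coefficient of each power of $p^{-s}$ in $Z_p$ is a finite sum, with
rational weights, of the values
$$
W_{f^*,p}(h\gamma_1)\,W_{g^*,p}(d(-1)h\gamma_2)\,\Phi_p((0,1)h).
$$
Here we have used \eqref{galois} for complex conjugation. Apply $\sigma$, use
\eqref{galois} again, and substitute $h\mapsto d(u_\sigma)^{-1}h$. This substitution
preserves the measure, $|\det h|$ and $(0,1)h$. The result is the corresponding
coefficient for $(f^\sigma,g^\sigma)$. The Euler factors are also compatible with
$\sigma$, hence so are the $r_\nu$. In particular $r_\nu\in K$.
\end{proof}

\begin{lem}\label{local}
The form $\rho_p(W,W',\Phi_p)=R_p(W,W',\Phi_p;j+1)$ is not identically zero. If $m=0$
and $\Pi_p(f^*)\not\cong\Pi_p(g)$, it is not identically zero on the functions with
$\Phi_p(0)=0$.
\end{lem}

\begin{proof}
The first assertion holds because $1$ is a linear combination of the $R_p$. For the
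second, note that $j=k=\ell$, and that right translation gives
$$
\rho_p(\gamma W,\gamma W',\gamma\Phi_p)=|\det\gamma|^{-k-2}\rho_p(W,W',\Phi_p).
$$
If $\rho_p$ vanishes whenever $\Phi_p(0)=0$, then $\rho_p=\Phi_p(0)\,b(W,W')$ with
$b\neq 0$. Thus $b$ is an invariant sesquilinear pairing between the irreducible unitary
representations $\Pi_p(f^*)\otimes|\det|^{(k+2)/2}$ and
$\Pi_p(g)\otimes|\det|^{(k+2)/2}$, which must then be isomorphic.
\end{proof}

For $\beta\in\Q[(\Z/N\Z)^2]$, let $\Phi_\beta$ be the function supported on
$N^{-1}\hat\Z^2$ with $\Phi_\beta(v)=\beta(Nv)$.

\begin{prop}\label{test}
Assume that $(f,g,j)$ is not exceptional. There are matrices
$\gamma_1,\gamma_2\in\GL_2(\Af)$ with entries in $\hat\Z$ and, for every sufficiently
divisible $N$, a divisor $\beta\in\Q[(\Z/N\Z)^2]$ of degree zero such that:
\begin{enumerate}
\item $R(\gamma_1,\gamma_2,\Phi_\beta;j+1)\in K^\times$;
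\item if $m=0$, the order of every point in the support of $\beta$ has two distinct
prime factors.
\end{enumerate}
\end{prop}

\begin{proof}
If $m=0$, then $g\neq f^*$. By strong multiplicity one, there are two distinct primes
$p_1,p_2$ with $\Pi_{p_i}(f^*)\not\cong\Pi_{p_i}(g)$. Let $S$ consist of the primes
dividing $N_fN_g$, together with $p_1$ and $p_2$ if $m=0$.

Each local representation is spanned by the translates of its new vector. So for
$p\in S$, Lemma \ref{local} provides $\gamma_{1,p}$, $\gamma_{2,p}$ and a $\Q$-valued
function $\Phi_p$ with
$$
\rho_p(\gamma_{1,p}W_{f^*,p},\gamma_{2,p}W_{g,p},\Phi_p)\neq 0,
$$
and with $\Phi_{p_1}(0)=\Phi_{p_2}(0)=0$ if $m=0$. Take the unramified data outside $S$.
This gives $(\gamma_1,\gamma_2,\Phi)$ with $R(j+1)\neq 0$, and $R(j+1)\in K$ by Lemma
\ref{rational}.

Multiplying $\gamma_i$ by a positive integer changes $R(j+1)$ by an element of
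$\Q^\times$, so we may assume that $\gamma_i$ has entries in $\hat\Z$. By
\eqref{iwasawa}, replacing $\Phi(v)$ by $\Phi(cv)$ with $c\in\Q_{>0}$ multiplies
$R(j+1)$ by $c^{-m}$. We may thus assume that $\Phi$ is invariant under translation by
$\hat\Z^2$. Finally, replace $\Phi(v)$ by $\Phi(v)-\frac14\Phi(2v)$. The new function
has integral zero, and $R(j+1)$ is multiplied by $1-2^{-m-2}\neq 0$.

Now $\Phi=\Phi_\beta$ with $\deg\beta=0$ for every sufficiently divisible $N$. If $m=0$,
then $\Phi(v)=0$ whenever $v_{p_i}=0$, hence whenever $v_{p_i}\in\Z_{p_i}^2$. So
$p_1p_2$ divides the order of every point in the support of $\beta$.
\end{proof}

\section{The regulator formula}\label{sec reg}

For any $\beta\in\Q[(\Z/N\Z)^2]$ and $h\in\GL_2(\hat\Z)$, consider the Eisenstein series
$$
\mathbf{E}_\beta(\tau,h;s)=\sum_{(c,d)\in\Q^2\setminus\{0\}}
\Phi_\beta((c,d)h)\,\frac{(c\bar\tau+d)^{\ell-k}}{|c\tau+d|^{2(s-k-1)}}.
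$$
It has a meromorphic continuation in $s$ and moderate growth at the cusps.

\begin{lem}\label{unfold}
For cusp forms $F,G$ of weights $k+2,\ell+2$ on $Y(N)$, we have
$$
\int_{Y(N)(\C)}F\overline{G}\,\mathbf{E}_\beta(s)\,y^{s-1}\,dx\,dy
=\#\GL_2(\Z/N\Z)\,(4\pi)^{-s}\,\Gamma(s)\,Z(F,G,\Phi_\beta;s).
$$
\end{lem}

\begin{proof}
Let $\mathrm{Re}(s)$ be large. A non-zero vector of $\Q^2$ is uniquely of the form
$(0,c)\gamma$ with $c\in\Q_{>0}$ and $\gamma\in U(\Z)\backslash\SL_2(\Z)$. So the
left-hand side unfolds to
$$
\sum_{h\in\GL_2(\Z/N\Z)}\ \sum_{c>0}\frac{\Phi_\beta((0,c)h)}{c^{2s-k-\ell-2}}
\int_0^\infty\frac1N\int_0^NF(\tau,h)\overline{G(\tau,h)}\,y^{s-1}\,dx\,dy .
$$
Insert the Fourier expansions and compare with \eqref{iwasawa}.
\end{proof}

\begin{prop}\label{reg}
Let $\beta$ be as in Section \ref{sec Eis}, and $F,G$ as in Lemma \ref{unfold}. Then
$$
\langle r_{\mathcal{D}}(\BF(\beta)),\omega_F\otimes\overline{\omega_G}\rangle
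=C\,(2\pi i)^m\lim_{s\to j+1}\Gamma(s-k-1)\,Z(F,G,\Phi_\beta;s),
$$
where $C\in\Q^\times$ depends only on $k,\ell,j$ and $N$.
\end{prop}

\begin{proof}
We start from \cite[Proposition 8.3]{BC} and the first part of \cite[\S 6]{BC}. There
$\beta$ is arbitrary, and the only property of the two forms which is used is that they
are cuspidal. The terms of \eqref{defBF} and \eqref{defBF2} supported over the cusps
contribute nothing, since $\omega_F$ and $\omega_G$ restrict to zero on the cuspidal
fibres. By the projection formula, the pairing equals
$$
(2\pi i)^{-(m+j+1)}\int_{E^{m+j}(\C)}\pr^*r_{\mathcal{D}}(\Eis^m(\beta))\wedge
\iota^*(\omega_F\otimes\overline{\omega_G}).
$$
Only one component of the standard representative of $r_{\mathcal{D}}(\Eis^m(\beta))$
contributes. Its coefficient is a rational multiple of $(y/\pi)\,\mathcal{K}_\beta$,
where
$$
\mathcal{K}_\beta(\tau,h)=\sum_z\beta(z)\sum_{\lambda\in\Lambda\setminus\{0\}}
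\frac{\exp(\pi(\lambda\bar z-\bar\lambda z)/y)}
{\lambda^{\ell-j+1}\,\bar\lambda^{k-j+1}}
$$
and $z$ runs over the $N$-torsion of $\C/\Lambda$. For $m=0$ the series is defined by
analytic continuation, and this is Kronecker's second limit formula. Integration along
the fibres gives, as in the display preceding \cite[Definition 6.2]{BC},
$$
\langle r_{\mathcal{D}}(\BF(\beta)),\omega_F\otimes\overline{\omega_G}\rangle
=C'\,i^{k+\ell}\pi^j\int_{Y(N)(\C)}F\overline{G}\,\mathcal{K}_\beta\,y^{m+j+1}\,dx\,dy,
$$
with $C'\in\Q^\times$ independent of $F$, $G$ and $\beta$.

The functional equation of Kronecker's series \cite[Chapter VIII]{W} reads
$$
\mathcal{K}_\beta=\pm\frac{(\pi/y)^{m+1}}{(\ell-j)!}
\lim_{s\to j+1}\Gamma(s-k-1)\,\mathbf{E}_\beta(s).
$$
The limit is finite, because a pole could only occur for $m=0$ and $\beta(0)\neq 0$.
Since $F\overline{G}$ decays rapidly, we may exchange the limit and the integral. We
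conclude by Lemma \ref{unfold}, noting that
$i^{k+\ell}\pi^j\pi^{m+1}\pi^{-j-1}\in(2\pi i)^m\Q^\times$.
\end{proof}

Let $\gamma\in\GL_2(\Af)$ have entries in $\hat\Z$, and let $N$ be sufficiently
divisible. Right translation by $\gamma$ defines a morphism $Y(N)\to Y(N_0)$ over $\Q$,
covered by an isogeny of the universal curves. The closure of the graph of the induced
map on $E^k$ is a correspondence $[\gamma]$ between the varieties $V_k$ of levels $N$
and $N_0$. It pulls $\omega_F$ back to a multiple of $\omega_{\gamma F}$, by a factor in
$\Q^\times$ independent of $F$. For two such matrices we put
$$
\alpha(\gamma_1,\gamma_2,\beta)=([\gamma_1]\times[\gamma_2])_*\BF(\beta)
\in\HM^{k+\ell+3}(P,\Q(n)).
$$

\begin{thm}\label{regulator}
Assume that $(f,g,j)$ is not exceptional. For all $\gamma_1,\gamma_2,\beta$ as above,
$$
r_M(\alpha(\gamma_1,\gamma_2,\beta))\in
K^\times\cdot R(\gamma_1,\gamma_2,\Phi_\beta;j+1)\cdot L'(f^*\otimes g^*,j+1)\cdot t .
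$$
\end{thm}

\begin{proof}
Apply Proposition \ref{reg} to $F=\gamma_1f^{*\sigma}$ and $G=\gamma_2g^\sigma$ for
every $\sigma$. At $s=j+1$ the function $\Gamma(s-k-1)$ has a simple pole with rational
residue, and the $L$-function has a simple zero. By Lemma \ref{rational},
$$
\langle r_M(\alpha(\gamma_1,\gamma_2,\beta)),\Omega\rangle\in
\Q^\times\cdot(2\pi i)^m\,R(j+1)\,L'(f^*\otimes g^*,j+1)
$$
in $K\otimes\C$. The result now follows from Lemma \ref{period}.
\end{proof}

\section{A regular model}\label{sec model}

\subsection{The cuspidal fibres}
Let $\sX$ be the compactification of $\sY$. Its cusps are disjoint sections over
$\Z[\zeta_N]$, along which $\sX$ is smooth. The curve $\sE$ extends to a generalized
elliptic curve $\overline{\sE}\to\sX$ with a Drinfeld basis meeting every component of
every fibre. At each cusp it is the Tate curve with $N$ sides over
$\Z[\zeta_N][[q^{1/N}]]$. All this holds at the primes dividing $N$ as well
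(\cite[Chapter 10]{KM}, \cite{Co}).

Near a cusp, the fibre power $\overline{\sE}^k$ is the toroidal scheme attached to the
tiling of $(\R/N\Z)^k$ by unit cubes. Deligne's desingularization is obtained by blowing
up the strict transforms of the singular strata, in order of increasing dimension
\cite[\S\S 2--3]{S1}. In toric terms, one subdivides each face of dimension $\geq 2$ at
its centre, starting with the largest faces. Let $\epsilon_1,\dots,\epsilon_k$ be the
standard basis of $\Z^k$. Up to symmetry, a maximal cone is then generated by
$$
(0,1),\quad(\epsilon_1,1),\quad(\epsilon_1+\epsilon_2,2),\quad\dots,\quad
(\epsilon_1+\dots+\epsilon_k,2),
$$
and these vectors form a basis of $\Z^{k+1}$. So the same blow-ups give a projective
model $\sV_k\to\sX$ of $V_k$, with an action of $G_k$. It equals $\sE^k$ over $\sY$, and
it is smooth over $\Z[\zeta_N]$ along the cuspidal fibres $\sV_{k,c}$.

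\begin{lem}\label{cusp}
Let $c,c'$ be cusps and $\kappa$ a finite field over $\Z[\zeta_N]$. For all $i$ and all
$b>0$,
$$
e_kH_i(\sV_{k,c,\kappa},b)=0,\qquad
eH_i(\sV_{k,c,\kappa}\times_\kappa\sV_{\ell,c',\kappa},b)=0.
$$
\end{lem}

\begin{proof}
The scheme $\sV_{k,c,\kappa}$ is stratified by split tori $O_\delta$, indexed by the
cells $\delta$ of the subdivision. The space
$X_\delta=\mathcal{O}(O_\delta)^\times\otimes\Q$ consists of the linear forms on $\Q^k$
which vanish on the direction of $\delta$. Since the higher $K$-groups of $\kappa$ are
finite, $H_i(O_\delta,b)$ is either zero or $\bigwedge^{\dim X_\delta-b}X_\delta$. By
localization, it suffices to show that the stabilizer of $\delta$ in $G_k$ acts through
$\varepsilon_k$ on no non-zero vector of $\bigwedge^uX_\delta$ with $u<\dim X_\delta$.

The group $G_k$ acts on $(\R/N\Z)^k$ through the group of all integral translations and
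signed permutations, and $\varepsilon_k$ is the determinant of the linear part. In
particular $G_k$ induces the reflections in all the hyperplanes $x_i\in\frac12\Z$ and
$x_i\pm x_{i'}\in\Z$, and $\varepsilon_k=-1$ on the elements inducing them.

Suppose that $\delta$ contains an edge of a cube. Its other vertices are centres of
faces containing this edge. So the reflection which reverses the edge stabilizes
$\delta$ and acts trivially on $X_\delta$, and there is no non-zero
$\varepsilon_k$-eigenvector at all.

Otherwise, the vertices of $\delta$ are the centres of a chain of faces. Up to symmetry,
$\delta$ is then a face of the simplex $0\leq x_k\leq\dots\leq x_1\leq\frac12$. It is
therefore cut out by reflection hyperplanes, and their roots span $X_\delta$. An element
of $\bigwedge^uX_\delta$ on which a reflection acts by $-1$ is divisible by the root of
that reflection. A non-zero $\varepsilon_k$-eigenvector is thus divisible by every
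vector of a basis of $X_\delta$, which forces $u=\dim X_\delta$.

This proves the first assertion. The second follows in the same way, using the strata
$O_\delta\times O_{\delta'}$ and the decomposition
$\bigwedge(X_\delta\oplus X_{\delta'})=\bigwedge X_\delta\otimes\bigwedge X_{\delta'}$.
\end{proof}

\subsection{The supersingular points}
There is a finite extension of $\Q_N$, with ring of integers $\oo$, over which $\sX$ has
a projective semistable modification $\sX'\to\sX_\oo$ that is an isomorphism over the
smooth locus of $\sX_\oo$ \cite{T}. After resolving the singularities at the nodes, we
may assume that $\sX'$ is regular. The cusps are still disjoint sections in the smooth
locus, and their complement $\sY'$ maps to $\sY$.

The scheme $\sX'\times_\oo\sX'$ is regular except at pairs of nodes, where it has
ordinary double points $x_1y_1=x_2y_2$. Blowing up these points gives a regular scheme
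$\sS$. The strict transform $\sY''$ of the diagonal of $\sY'$ is the blow-up of $\sY'$
at the nodes, so it is regular too. We put
$$
\sV=(\sV_k\times_{\Z[\zeta_N]}\sV_\ell)\times_{\sX\times_{\Z[\zeta_N]}\sX}\sS .
$$
Over $\sY'\times\sY'$, this scheme is smooth over $\sS$. Near a point with a cuspidal
coordinate, it is the product of a smooth $\oo$-scheme and a regular one. Hence $\sV$ is
a regular, projective and flat model of $V$ over $\oo$, with an action of
$G_k\times G_\ell$. We denote by $\sV^\flat$ the complement of the fibres over pairs of
cuspidal sections.

\section{Residues at the finite places}\label{sec res}

By Section \ref{sec integral}, the element $\BF(\beta)$ is integral if and only if
$$
\partial_\pp\BF(\beta)\in eH_{k+\ell+2}(\sV_\pp,j+1)
$$
vanishes for every prime $\pp$ of $\oo$.

\begin{prop}\label{sufficient}
If $\Eis^m(\beta)$ extends to $\sE^m$, then $\BF(\beta)$ is integral.
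\end{prop}

\begin{proof}
Assume first that $\ell>0$. We show that the right-hand side of \eqref{defBF} extends to
$\sV^\flat$. The map $\iota$ extends to a closed immersion of regular schemes
$$
\sE^{m+j}\times_{\sY}\sY''\hookrightarrow\sV^\flat .
$$
We pull back the extension of $\Eis^m(\beta)$ to the source, push it forward and apply
$e$. This extends the first term.

If $j=0$, we must also treat the sum over the cusps. The residues of $\eta_c$ lie in the
groups $e_kH_{k+1}(\sV_{k,c,\kappa},1)$, which vanish by Lemma \ref{cusp}. So $\eta_c$
extends to a class on $\sV_k$ supported on $\sV_{k,c}$. Since $\ell>0$, the class
$\Eis^\ell(\beta_c)$ extends to $\sE^\ell$ by Proposition \ref{Eis integral}. The cup
product of their pull-backs is supported on the inverse image of
$\sV_{k,c}\times\sE^\ell$, which is closed in $\sV^\flat$. It extends
$\eta_c\times\Eis^\ell(\beta_c)$.

It follows that $\partial_\pp\BF(\beta)$ restricts to zero on $\sV^\flat_\pp$. If
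$\kappa$ is the residue field of $\pp$, it therefore comes from
$$
\bigoplus_{c,c'}eH_{k+\ell+2}(\sV_{k,c,\kappa}\times_\kappa\sV_{\ell,c',\kappa},j+1).
$$
This group is zero by Lemma \ref{cusp}, because $j+1>0$.

Now let $\ell=0$, so that $\sV=\sS$. The units $u_c$ need not be invertible on $\sY$,
and we argue directly. The residue of \eqref{defBF2} is the class in
$\mathrm{CH}_1(\sS_\pp)\otimes\Q$ of the sum of the parts above $\pp$ of the divisors of
the functions, each taken on the closure of its curve. By assumption $u$ is a unit on
$\sY'$ and on $\sY''$, so the first two terms contribute nothing. Let $D_c$ be the part
above $\pp$ of the divisor of $u_c$ on $\sX'$. Then
$$
\partial_\pp\BF(\beta)=\pm\sum_cn_c\,[c_\pp\times D_c].
$$

The divisor $[c]-[\infty]+D_c$ has intersection number zero with every component of
$\sX'_\pp$. So the component $C$ containing $c_\pp$ determines $D_c$ up to a multiple of
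the whole fibre. Since $u_c$ has leading coefficient $1$ at $\infty$, the component
containing $\infty_\pp$ has multiplicity zero in $D_c$. Hence $D_c=D_C$ depends only on
$C$.

The divisor of $u$ on $\sX'$ is $\sum_cn_c[c]$. Thus $u|_C$ is invertible at the nodes
and has divisor $\sum_{c_\pp\in C}n_c[c_\pp]$. We obtain
$$
\partial_\pp\BF(\beta)=\pm\sum_C[\dv(u|_C)\times D_C].
$$
For every component $C'$, the cycle $\dv(u|_C)\times C'$ is the divisor of the pull-back
of $u|_C$ to the strict transform of $C\times C'$ in $\sS_\pp$. So the residue is zero.
\end{proof}

\begin{prop}\label{necessary}
If $m=0$ and $\BF(\beta)$ is integral, then
$\Eis^0(\beta)\in\mathcal{O}(\sY)^\times\otimes\Q$.
\end{prop}

\begin{proof}
Put $u=\Eis^0(\beta)$. Let $\pp$ be a prime of $\oo$ above $p$, and let $C$ be a
connected component of the smooth locus of $(\sY_\oo)_\pp$. Since $\sY$ is normal, it
suffices to show that $\mathrm{ord}_C(u)=0$. The product $\sE^k_C\times\sE^k_C$ is open
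in $\sV_\pp$. The restriction of $\partial_\pp\BF(\beta)$ to it is
$\pm\,\mathrm{ord}_C(u)\,e[\Delta]$, where $\Delta$ is the diagonal. So we have to show
that $e[\Delta]\neq 0$.

Let $\mathcal{L}$ be the $k$-th symmetric power of the first relative $l$-adic
cohomology of $\sE$, for a prime $l\neq p$. Over $\overline{\mathbb{F}}_p$, the cycle
class of $e[\Delta]$ induces the natural map
$H^1_c(C,\mathcal{L})\to H^1(C,\mathcal{L})$, whose image is the parabolic cohomology.

Let $N'$ be the part of $N$ prime to $p$. The curve $C$ dominates a component of the
fibre at $p$ of the modular curve of level $N'$, and pull-back is injective on parabolic
cohomology. This last curve has good reduction, so the parabolic cohomology of each of
its geometric components has dimension $2\dim S_{k+2}(\Gamma(N'))$. As $N'\geq 6$, the
group $\Gamma(N')$ has a non-zero cusp form of weight $2$ and a non-zero modular form of
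weight $1$. Hence this dimension is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Part (1) follows from Propositions \ref{Eis integral} and \ref{sufficient}, and part (2)
from Propositions \ref{sufficient} and \ref{necessary}.
\end{proof}

\section{Proof of the weak Beilinson conjecture}\label{sec appl}

We can now prove Theorem \ref{thmA} in the following form.

\begin{thm}\label{main}
Conjecture \ref{conj} holds for all newforms $f,g$ of weights $k+2,\ell+2\geq 2$ and all
$0\leq j\leq\min\{k,\ell\}$. More precisely:
\begin{enumerate}
\item If $(f,g,j)$ is not exceptional, there is $\alpha\in\HM^{k+\ell+3}(P,\Q(n))_\Z$
with
$$
r_M(\alpha)\in K^\times\cdot L'(f^*\otimes g^*,j+1)\cdot t.
$$
\item If $g=f^*$ and $j=k$, the diagonal $\Delta\in N^{k+1}(P)$ satisfies
$$
r_M(\Delta)\in K^\times\cdot L(f^*\otimes g^*,k+1)\cdot t.
$$
\end{enumerate}
\end{thm}

\begin{proof}
(1) Choose $\gamma_1,\gamma_2,\beta$ as in Proposition \ref{test}, with $N$ sufficiently
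divisible, and put $\alpha=\alpha(\gamma_1,\gamma_2,\beta)$. If $m=0$, then $\beta(0)=0$
and $\Eis^0(\beta)$ is a unit on $\sY$ by \eqref{siegel}. So in all cases $\BF(\beta)$
is integral by Theorem \ref{thmB}. Since correspondences preserve integrality, $\alpha$
is integral. Its regulator is given by Theorem \ref{regulator}, in which
$R(j+1)\in K^\times$.

(2) Integrating along the fibres of $E^k$, and passing to a level $N$ divisible by
$N_0$, we find
\begin{align*}
\langle r_M(\Delta),\Omega\rangle
&=\pm(2\pi i)^{-k-1}\int_{\Delta(\C)}\omega_{f^*}\wedge\overline{\omega_{f^*}}\\
&=C\,\pi^{k+1}\int_{Y(N)(\C)}|f^*|^2\,y^k\,dx\,dy,
\end{align*}
where $C\in\Q^\times$ is the same for all the conjugates of $f$. Take $\beta=[0]$. Then
$\mathbf{E}_\beta(s)$ is the Epstein zeta function of $\Lambda$ at $s-k-1$, so that
$\mathbf{E}_\beta(k+1)=-1$. Lemmas \ref{unfold} and \ref{rational} at $s=k+1$ give
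$$
\langle r_M(\Delta),\Omega\rangle\in
\Q^\times\cdot R(1,1,\Phi_\beta;k+1)\cdot L(f^*\otimes g^*,k+1).
$$
The left-hand side is non-zero, so $R(1,1,\Phi_\beta;k+1)\in K^\times$. We conclude by
Lemma \ref{period} with $m=0$.
\end{proof}

\begin{rem}
\begin{enumerate}
\item Outside the exceptional case, Theorem \ref{regulator} shows that the regulators of
all the elements $\alpha(\gamma_1,\gamma_2,\beta)$, of all levels, lie on the $K$-line
predicted by Beilinson. By Theorem \ref{main}, the integral ones already span this line.
\item In \cite[Remark 9.3]{BC} there are newforms of weight $8$ and levels $39$ and $3$
with $R_{f,g,39}(7)=0$. So for $j=6$ the particular element used there has zero image
under $r_M$. Theorem \ref{main} shows that the conjecture nevertheless holds for this
pair, and that it is verified by a Beilinson-Flach element with other local data.
\end{enumerate}
\end{rem}

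\end{document}
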